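\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=violet,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bp}{\mathbf{p}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HM}{\mathsf{HM}}
\newcommand{\UNI}{\mathsf{UNI}}
\newcommand{\eps}{\varepsilon}

\title{One Transfer Suffices for Optimal Contests Beyond Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

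\begin{document}
\maketitle

\begin{abstract}
In a \emph{rank-based contest}, a designer divides a unit budget into prizes
$p_1\ge\dots\ge p_n$, and $n$ contestants compete for them by producing costly quality.
Golrezaei, Hajiaghayi and Shin (2026) proved that, for a family of objectives that need not be
convex or concave, optimal prizes satisfy $p_1\ge p_2=\dots=p_{n-1}\ge p_n=0$.
Their argument uses total positivity, Karlin's variation diminishing theorem, and a case analysis
of the KKT conditions.

We give a short proof that needs only calculus and elementary probability.
If $p_k>p_{k+1}$ at an intermediate rank, we take a little from rank $k$ and divide it between
ranks $1$ and $k+1$. One integration by parts computes the gain, and an explicit division makes
the integrand positive. The same transfer handles posynomial objectives and the regimes in which
an extreme contest is optimal.
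\end{abstract}

\tableofcontents

\section{Introduction}

How to divide a budget among the ranks of a competition is a basic question of
\emph{contest design}, going back to \citet{LR81} and \citet{GH88}.
For identical contestants and a designer who values average quality, the answer depends on the
curvature of the cost \citep{BK98,FNS20}. Concave costs favor giving everything to the winner
(the $\HM$ policy). Convex costs favor equal prizes for all but the last rank (the $\UNI$ policy).

Both forces can act at once. Consider a recommender system that shows the $i$-th best item with
probability $p_i$, and that values the quality of the item shown as well as the average quality
of all items. Under convex costs, the first goal favors $\HM$ and the second favors $\UNI$.
\citet{GHS26}, henceforth GHS, discovered that the optimum is a mixture of these two policies,
so that ranks $2,\dots,n-1$ all receive the same prize.

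Their proof, the only one we know of, describes the shape of the entire gradient by total
positivity and then rules out the other prize patterns through their KKT multipliers.
This suggests a more direct question.
\begin{center}
\fbox{\parbox{0.88\textwidth}{\emph{\textbf{Q:} Given a contest with unequal intermediate prizes,
can one write down a change that improves it?}}}
\end{center}
One can, and doing so proves the theorem. Our contributions are as follows.
\begin{enumerate}
\item We exhibit a transfer among three ranks that strictly improves any such contest.
It replaces both the total positivity argument and the KKT analysis.
\item We obtain the other ingredients, namely the equilibrium, the reduced objective and
$p_n=0$, by short direct arguments. The proof uses no result of GHS or of the other works cited.
\item We derive from the same transfer the results of GHS on posynomial objectives and on the
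optimality of $\HM$ and $\UNI$.
\end{enumerate}
We do not revisit their approximation scheme, their corollary on abstract kernels, or their
corollaries on social welfare and the highest quality.

Section~\ref{sec:rel} discusses earlier work and Section~\ref{sec:model} gives the model.
Sections~\ref{sec:eq}--\ref{sec:general} develop the argument, with complete proofs in the
appendices. The main theorem takes Appendices~\ref{apd:eq}--\ref{apd:main}.

\subsection{Results and Techniques}

Quality $q$ costs $q^\beta$. The designer maximizes $\alpha\cW+(1-\alpha)\cQ$ at the symmetric
mixed Nash equilibrium (MNE), where $\cW$ is the expected quality of the recommended item and
$\cQ$ is the expected average quality. Table~\ref{tab:summary} compares the two proofs.

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|p{5.9cm}|p{5.2cm}|}
\hline
\textbf{Step} & \textbf{GHS} & \textbf{This paper}\\ \hline
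Existence of the MNE & Reny's theorem, L\'evy--Prokhorov metric & Direct verification (classical)\\ \hline
Reduced objective & Differentiating the equilibrium c.d.f. & Density of an order statistic\\ \hline
$p_n=0$ & Correlation inequality & Pointwise comparison\\ \hline
$p_2=\dots=p_{n-1}$ & Vandermonde determinants, variation diminishing theorem, KKT cases
 & One transfer, one integration by parts\\ \hline
$\HM$ and $\UNI$ & Schur--Ostrowski criterion & The same transfer\\ \hline
Posynomials & Descartes' rule for real exponents & Termwise monotonicity\\ \hline
\end{tabular}
\caption{The tools used at each step.}
\label{tab:summary}
\end{table}

\subsubsection*{Equilibrium and reduction (Sections~\ref{sec:eq} and~\ref{sec:red})}
In equilibrium, a contestant at quantile $x$ spends $g(x)$, the amount by which her expected prize
exceeds $p_n$. Moving the last prize to the winner raises $g$ pointwise, so $p_n=0$ at an optimum.
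The objective then takes the form $\int_0^1\Phi(g(x))\,dx$, where $\Phi$ is first concave and
then convex.

\subsubsection*{Optimal structure via one transfer (Section~\ref{sec:main})}
Our goal is the main theorem of GHS.

\begin{theorem}[\citealp{GHS26}, Section 7]\label{thm:main}
Let $n\ge2$, $\alpha\in[0,1]$ and $\beta>0$. An optimal policy exists.
If $(\alpha,\beta)\ne(0,1)$, every optimal policy satisfies
\begin{equation}\label{eq:structure}
p_1\ge p_2=\dots=p_{n-1}\ge p_n=0 .
\end{equation}
If $(\alpha,\beta)=(0,1)$, the optimal policies are exactly those with $p_n=0$,
so some optimal policy satisfies~\eqref{eq:structure}.
\end{theorem}

GHS do not single out $(0,1)$ in this theorem, but they record the tie at that point in their
Section~6. For $n\ge4$ the tie makes the exception unavoidable.

Suppose that $p_k>p_{k+1}$ with $2\le k\le n-2$. Moving prize money from rank $k$ to rank $1$
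spreads out the contestants' spending, which helps where $\Phi$ is convex. Moving it to rank $k+1$
evens out their spending, which helps where $\Phi$ is concave. Both moves are feasible. We mix them
so that the net effect switches from evening out to spreading exactly at the inflection point of
$\Phi$. The designer then gains on both sides of that point.

\subsubsection*{General objective functions (Section~\ref{sec:general})}
The transfer uses only the concave--convex shape of $\Phi$, so it also proves the following.

\begin{theorem}[cf.\ \citealp{GHS26}, Section 9]\label{thm:general}
Suppose the designer maximizes $\E[u(q)]$, where $q$ is a contestant's equilibrium quality and
$u(q)=\sum_{j=1}^m c_jq^{\gamma_j}$ with $0<\gamma_1<\dots<\gamma_m$.
Assume that $u$ is not a scalar multiple of $q^\beta$, and that for some $j^*\in\{0,\dots,m\}$,
\begin{equation}\label{eq:signs}
c_j(\gamma_j-\beta)\le0\ \text{ for } j\le j^*,\qquad
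c_j(\gamma_j-\beta)\ge0\ \text{ for } j>j^*.
\end{equation}
Then an optimal policy exists, and every optimal policy has $p_2=\dots=p_{n-1}$.
If $u$ is also nondecreasing on $[0,1]$, every optimal policy satisfies~\eqref{eq:structure}.
Condition~\eqref{eq:signs} and monotonicity both hold when all $c_j\ge0$.
\end{theorem}

Condition~\eqref{eq:signs} is the sign condition of GHS, read over all $m$ terms as in their proof.
The other two hypotheses are absent from their statement. Section~\ref{sec:general} shows that
neither can be dropped.

\section{Related Works}\label{sec:rel}

\paragraph{Rank-based contests}
GHS is the closest work. The model, the theorems, the reduced objective, and the observation that
the marginal weight $\Phi'(g(x))$ falls and then rises are theirs.
They obtain an equilibrium from the theorem of \citet{Reny99}. We follow the older, direct route of
\citet{BK98} and \citet{FNS20}; see \citet{BG24} for the quantile representation.
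Our equilibrium proof is standard and is included for completeness.
In related models, \citet{KKR25} treat costs with an inflection point when contestants also choose
their risk, and \citet{RW26} study prizes under loss aversion.

\paragraph{Prize transfers and single crossing}
Transfers between \emph{two} ranks are the usual tool for convex or concave objectives
\citep{FNS20,NZ21,BG24}. GHS also integrate by parts, for two adjacent ranks, in their proof of
Schur-convexity, and our identity~\eqref{eq:gain} is a linear combination of such identities.
Matching the sign changes of two factors is a classical device \citep{KN63,Karlin68}, and related
arguments appear in the study of noisy tournaments \citep{DR20,RD20}.
What we add is the choice of the three ranks and of the split between them.
With this choice, all that remains of total positivity is that $x/(1-x)$ is increasing.

\section{Model}\label{sec:model}

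We use the model of GHS. There are $n\ge2$ contestants, and a \emph{policy} is a vector in
\[
\Delta=\Big\{\bp\in\R^n: p_1\ge\dots\ge p_n\ge0,\ \textstyle\sum_i p_i=1\Big\}.
\]
We write $\HM=(1,0,\dots,0)$ and $\UNI=(\frac1{n-1},\dots,\frac1{n-1},0)$, and call
$(\frac1n,\dots,\frac1n)$ the \emph{trivial} policy.

\paragraph{Game and equilibrium}
The contestants choose qualities $q\ge0$ simultaneously and are ranked from highest to lowest,
with ties broken uniformly at random. A contestant with quality $q$ and rank $i$ has payoff
$p_i-q^\beta$. A \emph{symmetric MNE} is a distribution $F$ that is a best response to $n-1$
independent draws from $F$.

\paragraph{Objective function}
Let $q_{(1)}\ge\dots\ge q_{(n)}$ be the ordered equilibrium qualities.
\emph{User welfare} and \emph{platform quality} are
\[
\cW(\bp)=\sum_{i=1}^n p_i\,\E[q_{(i)}],\qquad \cQ(\bp)=\E[q].
\]
A policy is \emph{optimal} if it maximizes $\alpha\cW+(1-\alpha)\cQ$ over $\Delta$.

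\paragraph{Uniform labels}
For $x\in[0,1]$, put
\[
a_i(x)=\binom{n-1}{i-1}x^{n-i}(1-x)^{i-1},\qquad
h(x,\bp)=\sum_{i=1}^n p_ia_i(x),\qquad g(x,\bp)=h(x,\bp)-p_n .
\]
We omit $\bp$ when it is fixed. If contestants are ranked by labels, then $a_i(x)$ is the
probability that label $x$ has rank $i$ against $n-1$ independent uniform labels, and $h(x)$ is its
expected prize. Thus $g$ is a nondecreasing polynomial on $[0,1]$ with $g(0)=0$ and
$g(1)=p_1-p_n\le1$. For nontrivial $\bp$ it is nonconstant, so $g'>0$ at all but finitely many
points of $[0,1]$.

Next, $na_i$ is the density of $U_{(i)}$, the $i$-th largest of $n$ independent uniform labels.
Let $B_x\sim\mathrm{Binomial}(n,1-x)$ count those labels that exceed $x$.
Since $U_{(i)}>x$ exactly when $B_x\ge i$,
\begin{equation}\label{eq:tail}
n\int_x^1a_i(y)\,dy=\Pr[B_x\ge i].
\end{equation}

\section{The Symmetric MNE in Closed Form}\label{sec:eq}

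Every quality in the support must earn the same payoff as zero quality, namely $p_n$.
This determines the equilibrium.

\begin{proposition}\label{prop:eq}
Every $\bp\in\Delta$ has exactly one symmetric MNE. It is the law of $g(U,\bp)^{1/\beta}$,
where $U$ is uniform on $[0,1]$.
\end{proposition}

The proof is in Appendix~\ref{apd:eq}.

\section{Reduction to a Single Integral}\label{sec:red}

Proposition~\ref{prop:eq} lets us take $q_{(i)}=g(U_{(i)})^{1/\beta}$. Since $U_{(i)}$ has density
$na_i$, we get, for any continuous $u$,
\begin{equation}\label{eq:values}
\cW(\bp)=n\int_0^1h(x)\,g(x)^{1/\beta}\,dx,\qquad
\E[u(q)]=\int_0^1u\big(g(x)^{1/\beta}\big)\,dx .
\end{equation}
These expressions are continuous on the compact set $\Delta$, so optimal policies exist.

\begin{lemma}\label{lem:last}
If $p_n>0$, moving the last prize to the first rank strictly increases $\cW$.
It also strictly increases $\E[u(q)]$ for every continuous $u$ that is strictly increasing on
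$[0,1]$, and in particular $\cQ$.
\end{lemma}

The proof is in Appendix~\ref{apd:red}. Hence every optimal policy has $p_n=0$.
For such policies $h=g$, and by~\eqref{eq:values} the objective equals
\begin{equation}\label{eq:J}
J(\bp)=\int_0^1\Phi\big(g(x,\bp)\big)\,dx
\end{equation}
with
\begin{equation}\label{eq:Phi}
\Phi(t)=\alpha n\,t^{1+1/\beta}+(1-\alpha)\,t^{1/\beta}.
\end{equation}

\section{Optimal Policy Structure via One Transfer}\label{sec:main}

We study~\eqref{eq:J} for a general function $\Phi$.

\begin{definition}
A continuous $\Phi:[0,1]\to\R$ is \emph{regular} if it is $C^2$ on $(0,1]$ and
$|\Phi'(t)|\le Ct^{s-1}$ there, for some $C>0$ and $s\in(0,1]$.
It is \emph{concave--convex} if, for some $t_0\in[0,1]$, we have $\Phi''<0$ on $(0,t_0)$ and
$\Phi''>0$ on $(t_0,1)$. Either interval may be empty.
\end{definition}

Finite linear combinations of positive powers of $t$ are regular.

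\subsection{Proof Sketch of Theorem~\ref{thm:main}}

\subsubsection*{Step 1: The gain from a transfer}
Given $k\le n-1$ and $\theta\in[0,1]$, take $\eps$ from rank $k$, give a fraction $\theta$ of it to
the winner, and give the rest to rank $k+1$. With $\be_i$ denoting unit vectors, the result is
\[
\bp^\eps=\bp+\eps\big(\theta\,\be_1+(1-\theta)\,\be_{k+1}-\be_k\big).
\]
For $0<x<1$, define $\rho_k(x)=\Pr[B_x=k\mid 1\le B_x\le k]$.
One integration by parts, using~\eqref{eq:tail}, gives the following.

\begin{lemma}[Transfer identity]\label{lem:identity}
Let $\Phi$ be regular and let $\bp\in\Delta$ have $p_k>p_{k+1}$.
Assume $k\le n-2$ or $\theta=1$.
For small $\eps\ge0$, the vector $\bp^\eps$ lies in $\Delta$ and has last prize $p_n$. Moreover,
\begin{equation}\label{eq:gain}
\frac{d}{d\eps}J(\bp^\eps)\Big|_{\eps=0^+}
=\frac1n\int_0^1\big(\theta-\rho_k(x)\big)\,\Phi''(g(x))\,\Pr[1\le B_x\le k]\,g'(x)\,dx,
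\end{equation}
where the integral is taken as an improper integral at $0$.
\end{lemma}

\subsubsection*{Step 2: Choosing the split}
For $k\ge2$, the function $\rho_k$ decreases from $1$ to $0$.
Let $x_0$ be the point at which $\Phi''(g(x))$ turns from negative to positive, and choose
\[
\theta=\rho_k(x_0).
\]
The first two factors in~\eqref{eq:gain} then have the same sign, so the gain is positive.

\begin{lemma}[Improving transfer]\label{lem:improve}
Let $\Phi$ be regular and concave--convex. If $\bp\in\Delta$ has $p_k>p_{k+1}$ for some
$2\le k\le n-2$, then there is $\theta\in[0,1]$ such that $J(\bp^\eps)>J(\bp)$ for all small
$\eps>0$.
\end{lemma}

The function~\eqref{eq:Phi} is concave--convex unless $(\alpha,\beta)=(0,1)$, and
Theorem~\ref{thm:main} follows. The complete proofs are in Appendix~\ref{apd:main}.

\begin{remark}
The full gradient of $J$ need not be finite. For $n=5$, $\Phi(t)=\sqrt t$ and $\bp=\HM$, the
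derivative in $p_4$ is $\int_0^1 2x^{-1}(1-x)^3\,dx=\infty$.
The transfer avoids this difficulty because it changes no rank beyond $k+1$.
\end{remark}

\subsection{Implication for the Extreme Policies}

Taking $\theta=1$ or $\theta=0$ in~\eqref{eq:gain} recovers the phase transition in Section~6 of GHS.

\begin{corollary}\label{cor:extreme}
Let $(\alpha,\beta)\ne(0,1)$. If $\alpha=1$ or $\beta\le1$, then $\HM$ is the unique optimal policy.
If $\alpha=0$ and $\beta>1$, then $\UNI$ is the unique optimal policy.
\end{corollary}

\section{General Objective Functions}\label{sec:general}

By~\eqref{eq:values}, the objective $\E[u(q)]$ equals $J$ on all of $\Delta$, with
$\Phi(t)=u(t^{1/\beta})$. For Theorem~\ref{thm:general}, it remains to check that this $\Phi$ is
concave--convex. We do so in Appendix~\ref{apd:general} by dividing $\Phi''$ by a suitable power of
$t$, a device familiar from proofs of Descartes' rule \citep[Part V]{PS76}.

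\paragraph{Inverse S-shaped utility}
The example $u(q)=2q^3-3q^2+2q$ with $\beta=2$, due to GHS, is increasing and
satisfies~\eqref{eq:signs} with $j^*=1$. Every optimal policy therefore
satisfies~\eqref{eq:structure}.

\paragraph{The two added hypotheses}
If $u(q)=q^\beta$, then $\E[u(q)]=\frac1n-p_n$, so every policy with $p_n=0$ is optimal.
To see the role of monotonicity, take $\beta=1$ and $u(q)=q-(n+1)q^2$, which
satisfies~\eqref{eq:signs}. If $p_n=0$, then $\E[q]=\frac1n$, and so
$\E[u(q)]\le\frac1n-\frac{n+1}{n^2}<0$.
Any policy with $0<p_1-p_n<\frac1{n+1}$ gives $u(q)>0$ almost surely.
Hence no optimal policy has $p_n=0$.

\section{Conclusion}

The structure theorem of GHS follows from one local improvement: a gap between intermediate prizes
can always be exploited by paying the winner and the next rank in the right proportion.
GHS ask what happens for objectives with more changes of curvature.
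We leave open whether transfers among more ranks give a similarly short answer.

\appendix

\section{Omitted Proofs in Section~\ref{sec:eq}}\label{apd:eq}

\subsection{Proof of Proposition~\ref{prop:eq}}
\begin{proof}
For the trivial policy, $q=0$ is strictly dominant and $g\equiv0$.
Assume that $\bp$ is nontrivial, so that $h$ is strictly increasing.

Let the opponents play $F$, and write their qualities as $F^{-1}(U_j)$ with independent uniform
labels $U_j$. A contestant who plays $q$ ties with the opponents whose labels lie in
$[F(q-),F(q)]$. Giving her an independent uniform label in that interval, and ranking by labels,
breaks these ties uniformly. Her payoff $\pi(q)$ is therefore the average of $h$ over
$[F(q-),F(q)]$, minus $q^\beta$. Where $F$ is continuous, this is $h(F(q))-q^\beta$.

\emph{Existence.} If $F$ is the law of $g(U)^{1/\beta}$, then $F$ is continuous and
$h(F(q))=\min\{p_n+q^\beta,\,p_1\}$. So $\pi\le p_n$ everywhere, with equality on the support
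$[0,(p_1-p_n)^{1/\beta}]$.

\emph{Uniqueness.} Let $F$ be a symmetric MNE with payoff $v$. Then $\pi\le v$ everywhere, with
equality $F$-almost surely. An atom at $q$ would give
\[
v=\pi(q)<h(F(q))-q^\beta=\lim_{q'\downarrow q}\pi(q')\le v .
\]
So $F$ is continuous. Hence $\pi$ is continuous and equals $v$ on the support.
At the least point $q_0$ of the support, $v=p_n-q_0^\beta\le p_n=\pi(0)\le v$, so $v=p_n$.
Thus a draw $q$ from $F$ satisfies $q^\beta=g(F(q))$ almost surely, and $F(q)$ is uniform.
\end{proof}

\section{Omitted Proofs in Section~\ref{sec:red}}\label{apd:red}

\subsection{Proof of Lemma~\ref{lem:last}}
\begin{proof}
Let $\tilde\bp=\bp+p_n(\be_1-\be_n)\in\Delta$. For $x\in(0,1]$,
\[
g(x,\tilde\bp)-g(x,\bp)=p_n\big(1+a_1(x)-a_n(x)\big)>0 .
\]
Generate both equilibria from the same labels. Then every quality strictly increases almost surely,
which proves the claim about $u$. Writing $\tilde q_{(i)}$ for the new ordered qualities,
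\[
\cW(\tilde\bp)=\sum_i p_i\,\E[\tilde q_{(i)}]+p_n\,\E[\tilde q_{(1)}-\tilde q_{(n)}]
>\sum_i p_i\,\E[q_{(i)}]=\cW(\bp).\qedhere
\]
\end{proof}

\section{Omitted Proofs in Section~\ref{sec:main}}\label{apd:main}

\subsection{Proof of Lemma~\ref{lem:identity}}
\begin{proof}
Let $\sigma=(p_k-p_{k+1})/2$ and $0\le\eps\le\sigma$.
The transfer preserves the budget and, by assumption, the last prize.
The only gap between consecutive prizes that can shrink is $p_k-p_{k+1}$, and it shrinks by at most
$2\eps$. So $\bp^\eps\in\Delta$, and
\[
g(x,\bp^\eps)=g(x)+\eps\,\delta(x),\qquad \delta=\theta a_1+(1-\theta)a_{k+1}-a_k .
\]
By~\eqref{eq:tail}, for $0<x<1$,
\begin{align*}
T(x):=n\int_x^1\delta(y)\,dy
&=\theta\Pr[B_x\ge1]+(1-\theta)\Pr[B_x\ge k+1]-\Pr[B_x\ge k]\\
&=\theta\Pr[1\le B_x\le k]-\Pr[B_x=k]\\
&=\big(\theta-\rho_k(x)\big)\Pr[1\le B_x\le k].
\end{align*}
Differentiating under the integral and integrating by parts gives~\eqref{eq:gain}:
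\[
\frac{d}{d\eps}J(\bp^\eps)\Big|_{\eps=0^+}
=\int_0^1\Phi'(g)\,\delta\,dx
=-\frac1n\int_0^1\Phi'(g)\,T'\,dx
=\frac1n\int_0^1T\,\Phi''(g)\,g'\,dx .
\]

We now justify these two operations, since $\Phi'$ may be unbounded near $0$.
Put $\ell=n-k\ge1$. Each of the top $k$ prizes of $\bp^\eps$ exceeds the last prize by at least
$\sigma$. Label $x$ wins one of them whenever it beats $\ell$ specified opponents.
Hence $g(x,\bp^\eps)\ge\sigma x^\ell$, and regularity gives
\[
|\Phi'(g(x,\bp^\eps))|\le C(\sigma x^\ell)^{s-1}.
\]
Also $\delta(x)=O(x^{\ell-1})$ and $T(x)=O(x^\ell)$ by their formulas.
So $\Phi'(g(x,\bp^\eps))\,\delta(x)=O(x^{\ell s-1})$ uniformly in $\eps$, and dominated convergence
permits the differentiation. The boundary term $\Phi'(g(x))\,T(x)$ vanishes at $x=1$, and it is
$O(x^{\ell s})$ as $x\downarrow0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:improve}}
\begin{proof}
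Since $k\ge2$, the function
\[
\frac1{\rho_k(x)}=\sum_{j=1}^k\frac{\Pr[B_x=j]}{\Pr[B_x=k]}
=\sum_{j=1}^k\frac{\binom nj}{\binom nk}\Big(\frac{x}{1-x}\Big)^{k-j}
\]
increases strictly from $1$ to $\infty$ on $(0,1)$.
With $\rho_k(0)=1$ and $\rho_k(1)=0$, the function $\rho_k$ is therefore strictly decreasing on
$[0,1]$.

Let $x_0\in[0,1]$ solve $g(x_0)=\min\{t_0,g(1)\}$, and set $\theta=\rho_k(x_0)$.
Both $\theta-\rho_k(x)$ and $\Phi''(g(x))$ are negative on $(0,x_0)$ and positive on $(x_0,1)$.
So the integrand in~\eqref{eq:gain} is positive at all but finitely many points, and the derivative
is positive.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
By Section~\ref{sec:red}, an optimal policy exists, and every optimal policy $\bp$ has $p_n=0$ and
maximizes $J$ among such policies. The function~\eqref{eq:Phi} is regular, and
\begin{equation}\label{eq:second}
\Phi''(t)=\beta^{-2}\,t^{1/\beta-2}\,\big[\alpha n(1+\beta)\,t+(1-\alpha)(1-\beta)\big].
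\end{equation}
If $(\alpha,\beta)\ne(0,1)$, the bracket is strictly increasing or is a nonzero constant, so $\Phi$
is concave--convex. Lemma~\ref{lem:improve} then excludes $p_k>p_{k+1}$ for every $2\le k\le n-2$,
which gives~\eqref{eq:structure}.
If $(\alpha,\beta)=(0,1)$, the objective is $\int_0^1g(x)\,dx=\frac1n-p_n$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:extreme}}
\begin{proof}
Let $\bp$ be optimal, so that $p_n=0$.
In the first case, $\Phi''>0$ on $(0,1)$ by~\eqref{eq:second}.
If $\bp\ne\HM$, then $p_k>p_{k+1}$ for some $2\le k\le n-1$, and $\theta=1$ makes~\eqref{eq:gain}
positive. In the second case, $\Phi''<0$ on $(0,1)$.
If $\bp\ne\UNI$, then $p_k>p_{k+1}$ for some $k\le n-2$, and $\theta=0$ makes~\eqref{eq:gain}
positive. Either outcome contradicts optimality.
\end{proof}

\section{Omitted Proofs in Section~\ref{sec:general}}\label{apd:general}

\subsection{Proof of Theorem~\ref{thm:general}}
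\begin{proof}
An optimum exists by~\eqref{eq:values}. The objective is $J$ with the regular function
$\Phi(t)=\sum_jc_jt^{r_j}$, where $r_j=\gamma_j/\beta$.
Choose a real number $r$ with $r_j<r$ for $j\le j^*$ and $r_j>r$ for $j>j^*$. Then
\[
t^{2-r}\,\Phi''(t)=\sum_{j=1}^m c_j\,r_j(r_j-1)\,t^{r_j-r}.
\]
By~\eqref{eq:signs}, each nonzero term has a coefficient and an exponent of the same sign, so it is
strictly increasing in $t$. Some term is nonzero, because $u$ is not a multiple of $q^\beta$.
Thus $\Phi$ is concave--convex, and Lemma~\ref{lem:improve} gives $p_2=\dots=p_{n-1}$ at every
optimum.

If $u$ is nondecreasing on $[0,1]$, it is strictly increasing there, being nonconstant and analytic
on $(0,\infty)$. Lemma~\ref{lem:last} then gives $p_n=0$.
Finally, if all $c_j\ge0$, then $u$ is nondecreasing and~\eqref{eq:signs} holds with
$j^*=|\{j:\gamma_j\le\beta\}|$.
\end{proof}

\end{document}
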